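# The fluctuation theorem for stationary Markov processes without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle (LDP), with the Gallavotti–Cohen symmetry, for the entropy production of a stationary Markov process on a general state space. We assume only mixing and one recurrence condition. No Gaussian structure, ellipticity or moment of the entropy production is needed. The theorem covers anharmonic oscillator networks and the Navier–Stokes system with rough random kicks. For elliptic diffusions it removes the moment hypothesis and weakens the Lyapunov hypothesis of the best known LDP. We also construct an exponentially ergodic diffusion with smooth bounded drift for which the LDP fails.

## 1. Introduction

### Known results

The entropy production $S_t$ of a stationary process is the log-likelihood ratio, on $[0,t]$, of the process against its time reversal. Budhiraja, Chen and Xu [3] proved an LDP for $S_t/t$ when $dX=AX\,dt+\sqrt Q\,dB$, with $A$ normal and stable, $Q>0$ and $AQ=QA$. Their rate function is explicit and satisfies $I(-x)=I(x)+x$. Full LDPs are also known for harmonic networks (Jakšić, Pillet and Shirikyan [9]) and for Gauss–Markov chains (Zamparo and Semeraro [13]).

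For nonlinear diffusions, Bertini and Di Gesù [2] treated bounded perturbations of a gradient drift, and Raquépas [10] proved a local LDP for Lipschitz perturbations. The strongest result we know is that of Ge [6, Theorem 3.5]. It gives a full LDP and an analytic limiting cumulant generating function, under the stationary law and from each starting point. It has three hypotheses:

1. the process is a uniformly elliptic diffusion on $\mathbb R^d$;
2. there is a Lyapunov function with $LW/W\to-\infty$ at infinity;
3. $\limsup_t t^{-1}\log\mathbb E e^{\eta S_t}<\infty$ for some $\eta>0$.

Less is known for degenerate or infinite-dimensional nonlinear systems. Rey-Bellet and Thomas [11] proved a local LDP for the entropy flux in anharmonic chains. Jakšić, Nersesyan, Pillet and Shirikyan [8] proved a full LDP for the entropy flux of kicked PDEs with strong nonlinear dissipation, a class that does not include Navier–Stokes.

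### The main theorem

Let $E$ be a standard Borel space, and let time run over $\mathbb Z$ or $\mathbb R$. Let $X$ be the coordinate process and $\mathcal F_{s,t}=\sigma(X_u:s\le u\le t)$. Let $\mathbb P,\mathbb Q$ be stationary Markov laws, with one-time marginals $\mu,\nu$, that are equivalent on every $\mathcal F_{s,t}$. Write $\mathbb E$ for expectation under $\mathbb P$, and put
$$S_{s,t}=\log\frac{d\mathbb P}{d\mathbb Q}\Big|_{\mathcal F_{s,t}},\qquad S_t=S_{0,t},\qquad Z_t(\lambda)=\mathbb Ee^{\lambda S_t}.$$
We call $S_t$ the *entropy production* when $\mathbb Q$ is the $\mathbb P$-law of $(\vartheta X_{-t})_t$ for a measurable involution $\vartheta$ of $E$. Unless stated otherwise, $\vartheta$ is the identity, as in [3].

We make two hypotheses, in which $n$ is an integer.

**(M)** The $\mathbb P$-law of $(X_0,X_n)$ tends to $\mu\otimes\mu$ in total variation.

**(H)** For every decreasing sequence of measurable sets $B_j$ with $\mu(B_j)\to0$,
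$$\lim_{j\to\infty}\limsup_{n\to\infty}\frac1n\log\mathbb E\big[e^{-S_n/2};\,X_0,X_1,\dots,X_n\in B_j\big]=-\infty .$$

By Cauchy–Schwarz, $\mathbb E[e^{-S_n/2};A]\le\mathbb P(A)^{1/2}$. So (H) follows from a condition that does not involve $S$ at all:

**(H₀)** For every such sequence, $\lim_j\limsup_n n^{-1}\log\mathbb P(X_0,\dots,X_n\in B_j)=-\infty$.

Conditions of the type (H₀) are familiar from Wu's work on empirical measures [12].

**Theorem 1.** *Assume (M) and (H). There is a convex lower semicontinuous function $\Lambda:\mathbb R\to(-\infty,\infty]$, with $\Lambda(0)=\Lambda(-1)=0$ and domain $D=\{\Lambda<\infty\}$, such that:*

*(i) $t^{-1}\log Z_t(\lambda)\to\Lambda(\lambda)$ for every $\lambda\in\mathbb R\setminus\partial D$.*

*(ii) Put $I(x)=\sup_\lambda(\lambda x-\Lambda(\lambda))$. For all closed $F$ and open $G$ in $\mathbb R$,*
$$\limsup_{t\to\infty}\frac1t\log\mathbb P(S_t/t\in F)\le-\inf_FI,\qquad \liminf_{t\to\infty}\frac1t\log\mathbb P(S_t/t\in G)\ge-\inf_GI .$$
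*The level sets of $I$ are compact if and only if $0\in\operatorname{int}D$.*

*(iii) If $S_t$ is the entropy production, then $\Lambda(\lambda)=\Lambda(-1-\lambda)$ and $I(-x)=I(x)+x$ for all $\lambda,x$.*

**Corollary 2.** *The conclusions of Theorem 1 hold in each of the following cases.*

*(a) Condition (M) holds, and under $\mathbb P$ the empirical measures $n^{-1}\sum_{i<n}\delta_{X_i}$ satisfy an LDP with compact level sets in the topology of setwise convergence.*

*(b) $S_t$ is the entropy production, with $\vartheta(p,q)=(-p,q)$, of a stationary oscillator network*
$$dq_v=p_v\,dt,\qquad dp_v=-\nabla_{q_v}H\,dt-\gamma_vp_v\,dt+\sqrt{2\gamma_vT_v}\,dB_v$$
*satisfying Conditions C1–C5 of [4]. Here $\gamma_v,T_v>0$ are arbitrary at the sites coupled to heat baths, and $\gamma_v=0$ elsewhere.*

*(c) $S_t$ is the entropy production of a stationary chain $X_n=\Phi(X_{n-1})+\eta_n$ on a separable Hilbert space. Here the $\eta_n$ are independent with a common centred Gaussian law $\ell$. The measurable map $\Phi$ sends bounded sets to bounded subsets of the Cameron–Martin space of $\ell$, and $\|\Phi(x)\|\le\varrho\|x\|+K$ with $\varrho<1$.*

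Case (b) includes every chain with baths at its ends and
$$H=\sum_v\big(p_v^2/2+q_v^{2k}\big)+\sum_v(q_{v+1}-q_v)^{2l},\qquad l\ge k\ge1\ \text{ integers}.$$
Case (c) includes the kicked two-dimensional Navier–Stokes system of [8], when the deterministic force is smooth and the Cameron–Martin space of the kicks contains one of the Sobolev spaces $V^s$ used there.

### Elliptic diffusions

Let $L=\nabla\cdot(a\nabla)+b\cdot\nabla$ on $\mathbb R^d$, with $a\in C^{2,\alpha}_{\rm loc}$, $b\in C^{1,\alpha}_{\rm loc}$ and $a(x)$ symmetric positive definite for each $x$. Assume that the diffusion does not explode and has an invariant probability $\mu$. Then $\mu=\rho\,dx$ with $0<\rho\in C^{2,\alpha}_{\rm loc}$. Put
$$u=b-a\nabla\log\rho,\qquad q=u\cdot a^{-1}u,\qquad L_\lambda=L+2\lambda u\cdot\nabla+\lambda(1+\lambda)q .$$
If $M$ is the local martingale part of $X$, the entropy production is (see Section 4)
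$$S_t=\int_0^t(a^{-1}u)(X_s)\cdot dM_s+\int_0^tq(X_s)\,ds. \tag{1}$$
This formula also defines $S_t$ from any fixed starting point. Set
$$\mathcal E(f)=\int\big(\nabla f\cdot a\nabla f+\tfrac14qf^2\big)d\mu,\qquad \kappa(r)=\inf\big\{\mathcal E(f):f\in C_c^\infty(\{|x|>r\}),\ \|f\|_{L^2(\mu)}=1\big\}.$$

**Theorem 3.** *If $\kappa(r)\to\infty$ as $r\to\infty$, the conclusions of Theorem 1 hold under the stationary law and from every starting point, with the same $\Lambda$. For every $\lambda$, $\Lambda(\lambda)$ is the limit as $r\to\infty$ of the principal Dirichlet eigenvalue of $L_\lambda$ on $\{|x|<r\}$.*

*The hypothesis holds if $LW/W\to-\infty$ at infinity for some positive $W\in C^2$. It also holds if $q\to\infty$ at infinity.*

Thus Ge's Lyapunov condition alone suffices for the LDP. In particular, every linear equation with $A$ stable and $Q>0$ is covered: take $W=e^{\varepsilon x\cdot Gx}$, where $A^{\mathsf T}G+GA=-\mathrm{Id}$ and $\varepsilon$ is small. In the setting of [3], $I$ is the function computed there, since rate functions are unique. The theorem also applies to $a=\mathrm{Id}$, $\rho\propto(1+|x|^2)^{-2}$, $u=(-x_2,x_1)$ on $\mathbb R^2$, where even the mean entropy production is infinite.

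The hypothesis cannot be replaced by exponential ergodicity.

**Theorem 4.** *There is a stationary diffusion $dX=b(X)\,dt+\sqrt2\,dB$ on $\mathbb R^2$ with the following properties. The drift $b$ and all its derivatives are bounded, $q$ is bounded, and the semigroup converges exponentially fast in $L^2(\mu)$. Yet $S_t/t$ satisfies no LDP at speed $t$, with any rate function.*

Our results concern the log-likelihood ratio itself. Flux functionals differ from it by unbounded boundary terms and can have different rate functions [9]. We make no claim about them, nor about analyticity of $\Lambda$.

### Method

The lower bound is a subadditivity argument in the style of Bahadur and Zabell [1], applied to paths that start and end in a small set. Lower bounds of this kind hold for arbitrary additive functionals (de Acosta and Ney [5]).

The main work is to show that freeing the endpoints does not increase the exponential growth rate. We extend the path at both ends until it reaches the small set. Since $e^{-S}$ is a martingale, the extension is unlikely to decrease $S$ by more than a constant, wherever it starts. This replaces all growth assumptions on $S$. For elliptic diffusions, Ge [6] makes a related comparison using a positive eigenfunction and Hölder's inequality.

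## 2. Proof of Theorem 1

In this section $K$ denotes finite constants that do not depend on the time variable.

### 2.1. Likelihood ratios

Let $\sigma=\log(d\mu/d\nu)$, so that $S_{t,t}=\sigma(X_t)$. For $r\le s\le t$,
$$S_{r,t}=S_{r,s}+S_{s,t}-\sigma(X_s).\tag{2}$$
Indeed, let $F,G\ge0$ be $\mathcal F_{r,s}$- and $\mathcal F_{s,t}$-measurable. Bayes' formula gives $\mathbb E_{\mathbb Q}[G\mid X_s]=\mathbb E[Ge^{-S_{s,t}+\sigma(X_s)}\mid X_s]$. The Markov property of both laws then gives $\mathbb E_{\mathbb Q}[FG]=\mathbb E[FGe^{-S_{r,s}-S_{s,t}+\sigma(X_s)}]$, which is (2).

For $[s,t]\subset[s',t']$ we have
$$e^{-S_{s,t}}=\mathbb E[e^{-S_{s',t'}}\mid\mathcal F_{s,t}].\tag{3}$$
By Jensen's inequality, $Z_t(\lambda)$ is therefore monotone in $t$ for each $\lambda$. So
$$\bar\Lambda(\lambda):=\limsup_{t\to\infty}t^{-1}\log Z_t(\lambda)$$
may be computed along the integers. Jensen's inequality also gives
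$$\mathbb E[e^{\lambda S_{s',t'}};A]\le\mathbb E[e^{\lambda S_{s,t}};A]\qquad(A\in\mathcal F_{s,t},\ -1\le\lambda\le0).\tag{4}$$

For each $T$, the family $(S_s)_{0\le s\le T}$ is tight under $\mathbb P$. This follows from $\mathbb P(S_s<-y)\le e^{-y}$, from $\mathbb Q(S_s>y)\le e^{-y}$, and from $\mathbb P\ll\mathbb Q$ on $\mathcal F_{0,T}$.

### 2.2. Small sets

Call $C\subset E$ *small* if $\mu(C)>0$ and there are an integer $k\ge1$ and $c,R>0$ such that $|\sigma|\le R$ on $C$ and
$$\mathbb P(X_0\in A,\ X_k\in B,\ |S_k|\le R)\ge c\,\mu(A)\mu(B)\qquad(A,B\subset C).\tag{5}$$
A subset of positive measure of a small set is small. The next lemma adapts the classical construction of small sets [7].

**Lemma 5.** *There are small sets $C_1\subset C_2\subset\cdots$ with $\mu(C_j)\to1$.*

*Proof.* Let $0<\varepsilon<1/100$. By (M) we can choose $m\ge1$, and then $R$, so that $\mu(|\sigma|>R)<\varepsilon$ and the measure
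$$\mathbb P(X_0\in dx,\ X_m\in dy,\ |S_m|\le R)$$
differs from $\mu\otimes\mu$ by less than $\varepsilon$ in variation norm. Let $p$ be the density of its absolutely continuous part with respect to $\mu\otimes\mu$. Then $\Gamma=\{p<1/2\}$ has measure at most $2\varepsilon$.

Let $C$ consist of those $x$ with $|\sigma(x)|\le R$ for which both $\{z:(x,z)\in\Gamma\}$ and $\{z:(z,x)\in\Gamma\}$ have measure at most $1/4$. Markov's inequality gives $\mu(C^c)\le17\varepsilon$. For $x,y\in C$,
$$\int_{\{|\sigma|\le R\}}p(x,z)p(z,y)\,\mu(dz)\ge\tfrac14\big(\tfrac12-\varepsilon\big)\ge\tfrac1{16}.$$
By (2) and the Markov property at time $m$, the set $C$ is small with constants $(2m,\frac1{16},3R)$. Let $C^{(i)}$ be the set obtained for $\varepsilon=2^{-i}/100$, and take $C_j=\bigcap_{i\ge j}C^{(i)}$. ∎

The conclusion of Lemma 5 implies that $(X_n)_{n\in\mathbb Z}$ is ergodic. Indeed, if $1_A(X_0)=1_A(X_1)$ a.s., then (5) gives $\mu(A\cap C_j)\mu(A^c\cap C_j)=0$ for all $j$, so $\mu(A)\in\{0,1\}$. In particular, each $C_j$ is a.s. visited in both the past and the future.

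**Symmetry.** From now on we use (M) only through Lemma 5. Exchanging $\mathbb P$ and $\mathbb Q$ replaces $S$ by $-S$, and $\lambda$ by $-1-\lambda$ in all generating functions. It preserves (H). It also preserves smallness, with $ce^{-3R}$ in place of $c$. So every statement below also holds after this exchange.

**Gluing.** Let $C$ be small. Suppose $F\ge0$ is $\mathcal F_{0,n}$-measurable and vanishes unless $X_n\in C$. Suppose $G\ge0$ is $\mathcal F_{n+k,t}$-measurable and vanishes unless $X_{n+k}\in C$. The Markov property and (5) give
$$\mathbb E[FG;\,|S_{n,n+k}|\le R]\ge c\,\mathbb EF\;\mathbb EG.\tag{6}$$
Wherever the integrand on the left is nonzero, (2) gives $|S_t-S_n-S_{n+k,t}|\le3R$. Thus joining two path segments at $C$ takes time $k$, costs a factor $c$, and changes the total of $S$ by at most $3R$.

### 2.3. The function $\Lambda$ and the lower bound

For small $C$ and integers $n\ge0$, put
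$$Z_n^C(\lambda)=\mathbb E[e^{\lambda S_n};\,X_0,X_n\in C],\qquad\Lambda_C(\lambda)=\limsup_nn^{-1}\log Z_n^C(\lambda),\qquad c_\lambda=ce^{-3R|\lambda|}.$$
Gluing $r$ segments gives $Z^C_{r(n+k)-k}\ge c_\lambda^{r-1}(Z_n^C)^r$. Hence
$$c_\lambda Z_n^C(\lambda)\le e^{(n+k)\Lambda_C(\lambda)}\qquad(n\ge0).\tag{7}$$
Since $Z_0^C>0$, we have $\Lambda_C>-\infty$.

Let $C'\subset C$ have positive measure. Gluing a segment of length zero lying in $C'$ at each end gives
$$Z^{C'}_{n+2k}\ge(c_\lambda Z_0^{C'})^2Z_n^C.$$
Also $Z_n^{C'}\le Z_n^C$, so $\Lambda_{C'}=\Lambda_C$. We may therefore define $\Lambda=\Lambda_{C_j}$, independently of $j$.

By ergodicity, the Cesàro means of $Z_n^C(0)$ tend to $\mu(C)^2$. So $\Lambda(0)=0$, and by symmetry $\Lambda(-1)=0$.

**Lemma 6.** *The function $\Lambda$ is convex and lower semicontinuous. For every $C\subset C_1$ of positive measure, every $x$ and every $\delta>0$,*
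$$\liminf_{t\to\infty}t^{-1}\log\mathbb P(X_0\in C,\ |S_t/t-x|<\delta)\ge-I(x).\tag{8}$$

*Proof.* Put
$$A_n(x,\delta)=\{X_0,X_n\in C,\ |S_n-nx|<n\delta\},\qquad J(x)=-\inf_{\delta>0}\limsup_n n^{-1}\log\mathbb P(A_n(x,\delta)).$$
The function $J\ge0$ is lower semicontinuous, because $A_n(y,\delta/2)\subset A_n(x,\delta)$ when $|y-x|<\delta/2$.

*Step 1: (8) holds with $J$ in place of $I$.* Suppose $J(x)<\infty$. There are arbitrarily large $n$ with
$$\mathbb P(A_n(x,\delta))\ge e^{-n(J(x)+\delta)}.\tag{9}$$
Fix one with $(3R+k|x|)/(n+k)<\delta$. By tightness there is $y$ such that $\mathbb P(X_0\in C,|S_s|\le y)\ge\mu(C)/2$ for all $0\le s<n+k$.

Write $t=r(n+k)+s$ with $0\le s<n+k$. Glue $r$ copies of $A_n(x,\delta)$, followed by $\{X_0\in C,|S_s|\le y\}$. The resulting event has probability at least $(c\,\mathbb P(A_n(x,\delta)))^r\mu(C)/2$. On it,
$$|S_t-rnx|\le r(n\delta+3R)+y,$$
so $|S_t/t-x|<3\delta$ for large $t$. Let $t\to\infty$, then $n\to\infty$ along (9), then $\delta\to0$.

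*Step 2: $J$ is convex.* Suppose $J(x),J(y)<\infty$. Take large $n$ and $m$ satisfying (9) for $x$ and $y$ respectively. Glue $r(m+k)$ copies of $A_n(x,\delta)$ and $r(n+k)$ copies of $A_m(y,\delta)$. The total length is $N=2r(n+k)(m+k)-k$. For large $r$, the resulting event lies in $A_N(\frac{x+y}2,3\delta)$. As $r\to\infty$, its probability has exponential rate at least
$$\frac12\left[\frac{\log c-n(J(x)+\delta)}{n+k}+\frac{\log c-m(J(y)+\delta)}{m+k}\right].$$
Letting $n,m\to\infty$ and $\delta\to0$ shows that $J$ is midpoint convex. Being lower semicontinuous, it is convex.

*Step 3: $\Lambda$ equals the Legendre transform $J^*$.* Clearly $\Lambda(\lambda)\ge\lambda x-J(x)$ for all $x$. For the converse, let $n\ge1$ and
$$z=\mathbb E[e^{\lambda S_n};\,X_0,X_n\in C,\ |S_n|\le y].$$
With $N=r(n+k)-k\ge r$, gluing gives
$$c_\lambda^{r-1}z^r\le\mathbb E[e^{\lambda S_N};\,X_0,X_N\in C,\ |S_N|\le(y+3R)N].$$
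Cover $[-y-3R,y+3R]$ by finitely many short intervals and use the definition of $J$. This shows that the right side has exponential growth rate in $N$ at most $J^*(\lambda)$. Hence $\log(c_\lambda z)\le(n+k)J^*(\lambda)$. Letting $y\to\infty$ and then $n\to\infty$ gives $\Lambda\le J^*$.

Thus $\Lambda=J^*$ is convex and lower semicontinuous, and $J=I$ by the Fenchel–Moreau theorem. ∎

Lemma 6 gives the LDP lower bound. It also gives
$$\liminf_t t^{-1}\log Z_t(\lambda)\ge\sup_x(\lambda x-I(x))=\Lambda(\lambda)\qquad(\lambda\in\mathbb R).\tag{10}$$
By convexity, $\Lambda\le0$ on $[-1,0]$ and $\Lambda\ge0$ elsewhere. We next prove $\bar\Lambda\le\Lambda$ on $\operatorname{int}D$. Put
$$h_n^j(\lambda)=\mathbb E[e^{\lambda S_n};\,X_0,\dots,X_n\notin C_j].$$

### 2.4. Free endpoints for $-1<\lambda<0$

The function $h_n^j$ is log-convex, and is at most $1$ at $0$ and at $-1$. Hence
$$h_n^j(\lambda)\le h_n^j(-\tfrac12)^{2\min(-\lambda,\,1+\lambda)}.$$
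By (H), $e_j:=\limsup_nn^{-1}\log h_n^j(\lambda)$ tends to $-\infty$.

Fix $\varepsilon\in(0,\frac12)$ and let $m=\lfloor\varepsilon n\rfloor$. Either the chain avoids $C_j$ on one of $\{0,\dots,m\}$ and $\{n-m,\dots,n\}$, or it visits $C_j$ on both. By (4) and stationarity,
$$Z_n(\lambda)\le2h_m^j(\lambda)+\sum_{i=0}^m\sum_{l=n-m}^nZ^{C_j}_{l-i}(\lambda).$$
Using (7) and $\Lambda(\lambda)\le0$, we get $\bar\Lambda(\lambda)\le\max\{\varepsilon e_j,(1-2\varepsilon)\Lambda(\lambda)\}$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\bar\Lambda(\lambda)\le\Lambda(\lambda)$.

### 2.5. Free endpoints for $\lambda>0$

**Lemma 7.** *If $\lambda>0$, $\Lambda(\lambda)<\infty$ and $0<\theta<1$, then $\bar\Lambda(\theta\lambda)\le\theta\Lambda(\lambda)$.*

*Proof.* Fix $\beta>\Lambda(\lambda)\ge0$. Put $v=\beta/\lambda$ and $p=2\theta\beta/(1-\theta)$. Choose $w$ with $w>p$ and $\lambda w>p+2\beta$. By (H) we can choose $C=C_j$ so that
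$$h_n^j(-\tfrac12)\le Ke^{-(v+2w)n}\qquad(n\ge0).\tag{11}$$

*Step 1: returning to $C$.* Define the a.s. finite quantities
$$\tau=\min\{i\ge0:X_i\in C\},\qquad U=S_{0,\tau}-\sigma(X_0),$$
$$\tau'=\min\{i\ge0:X_{-i}\in C\},\qquad U'=S_{-\tau',0}-\sigma(X_0).$$
By (3), $e^{\sigma(X_0)-S_{0,i}}$ is a positive martingale in $i$, equal to $1$ at $i=0$. So is $e^{\sigma(X_0)-S_{-i,0}}$, in the filtration $(\mathcal F_{-i,0})_i$. Optional stopping and Markov's inequality give
$$\mathbb P(U<-\log4\mid X_0)\le\tfrac14,\qquad\mathbb P(U'<-\log4\mid X_0)\le\tfrac14 .$$

Let $N(x)$ be the least integer $n\ge0$ for which both
$$\mathbb P(\tau>n,\ U<v\tau\mid X_0=x)\le\tfrac14,\qquad\mathbb P(\tau'>n,\ U'<v\tau'\mid X_0=x)\le\tfrac14.\tag{12}$$
It is finite for $\mu$-a.e. $x$. With conditional probability at least $\frac12$ given $X_0$, we have $U\ge-\log4$ and, in addition, either $\tau\le N(X_0)$ or $U\ge v\tau$. On this event $U-v\tau\ge-\log4-vN(X_0)$. Therefore
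$$\mathbb E[e^{\lambda U-\beta\tau}\mid X_0]\ge\tfrac12\,4^{-\lambda}e^{-\beta N(X_0)},\tag{13}$$
and the same holds for $(U',\tau')$.

*Step 2: extending the path.* Extend $[0,n]$ backwards to the last integer time $\le0$, and forwards to the first integer time $\ge n$, at which $X$ is in $C$. Given $\mathcal F_{0,n}$, the two extensions are independent, with laws depending only on $X_0$ and $X_n$ respectively. By (2), (13) and (7), for every $n\ge0$,
$$\mathbb E\big[e^{\lambda S_n-\beta n-\beta N(X_0)-\beta N(X_n)}\big]\le4^{1+2\lambda}\sum_{i,l\ge0}e^{-\beta(n+i+l)}Z^C_{n+i+l}(\lambda)\le K.\tag{14}$$

*Step 3: $e^{pN}$ is $\mu$-integrable.* On $\{N>n\}$ one of the inequalities (12) fails. If $\tau=i>n$, $U<v\tau$ and $\sigma(X_0)\le wn$, then $S_i<(v+w)i$. By Markov's inequality and (4),
$$\mathbb P\big(\tau=i,\ S_i<(v+w)i\big)\le e^{(v+w)i/2}\,h^j_{i-1}(-\tfrac12).$$
The same bound holds backwards in time. With (11), we obtain
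$$\mu(N>n,\ \sigma\le wn)\le8\sum_{i>n}e^{(v+w)i/2}h^j_{i-1}(-\tfrac12)\le Ke^{-wn}.$$
The case $n=0$ of (14) says that $\int e^{\lambda\sigma-2\beta N}d\mu<\infty$. Hence
$$\mu(N=n+1,\ \sigma>wn)\le Ke^{-(\lambda w-2\beta)n}.$$
By the choice of $w$, these two bounds give $\int e^{pN}d\mu<\infty$.

*Step 4: conclusion.* Put $Y=N(X_0)+N(X_n)$. By Hölder's inequality, (14) and Cauchy–Schwarz,
$$Z_n(\theta\lambda)\le\big(\mathbb Ee^{\lambda S_n-\beta Y}\big)^\theta\big(\mathbb Ee^{pY/2}\big)^{1-\theta}\le(Ke^{\beta n})^\theta\Big(\int e^{pN}d\mu\Big)^{1-\theta}.$$
Thus $\bar\Lambda(\theta\lambda)\le\theta\beta$ for every $\beta>\Lambda(\lambda)$. ∎

### 2.6. End of the proof

Let $0<\lambda_0\in\operatorname{int}D$. Apply Lemma 7 with $\theta=\lambda_0/\lambda$ and let $\lambda\downarrow\lambda_0$. Continuity of $\Lambda$ on $\operatorname{int}D$ gives $\bar\Lambda(\lambda_0)\le\Lambda(\lambda_0)$. Points $\lambda_0<-1$ follow by symmetry, and $\bar\Lambda=\Lambda=0$ at $0$ and $-1$. With Section 2.4 and (10), this proves (i).

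For the upper bound, let $F$ be closed. If $\inf_FI=0$ there is nothing to prove, so let $0<\alpha<\inf_FI$. Since $\inf I=-\Lambda(0)=0$, there is $x_0$ with $I(x_0)\le\alpha$, and $x_0\notin F$.

Suppose $F$ meets $[x_0,\infty)$, and let $x_+$ be the least point of the intersection. The interval $D$ has nonempty interior, so by convexity the supremum defining $I$ may be taken over $\operatorname{int}D$. Hence some $\lambda\in\operatorname{int}D$ satisfies
$$\lambda x_+-\Lambda(\lambda)>\alpha\ge\lambda x_0-\Lambda(\lambda).$$
This forces $\lambda>0$. Chernoff's bound and (i) give $\limsup_t t^{-1}\log\mathbb P(S_t\ge tx_+)\le-\alpha$. The part of $F$ to the left of $x_0$ is treated in the same way. This proves the upper bound.

If $\Lambda$ is finite near $0$, then $I$ grows at least linearly and has compact level sets. Conversely, a proper convex function with compact level sets grows at least linearly, so its Legendre transform is finite near $0$. This completes (ii).

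In case (iii), the involution $(X_s)_{s\le t}\mapsto(\vartheta X_{t-s})_{s\le t}$ exchanges $\mathbb P$ and $\mathbb Q$ on $\mathcal F_{0,t}$. So $Z_t(\lambda)=Z_t(-1-\lambda)$. By (i), $\Lambda(\lambda)=\Lambda(-1-\lambda)$ outside a finite set, and hence everywhere by convexity and lower semicontinuity. Finally,
$$I(-x)=\sup_\lambda\{(1+\lambda)x-\Lambda(-1-\lambda)\}=x+I(x).\qquad∎$$

## 3. Proof of Corollary 2

In each case we verify (H₀). Let $B_j$ decrease to a $\mu$-null set $B$.

**(a)** The closed sets of probability measures $F_j=\{m:m(B_j)=1\}$ decrease to $F=\{m:m(B)=1\}$. The open set $\{m:m(B)>0\}$ contains $F$, and the empirical measure lies in it with probability zero. By the LDP lower bound, the rate function is infinite on $F$. By compactness of its level sets, its infimum over $F_j$ tends to $\infty$. The LDP upper bound on $F_j$ now gives (H₀).

For the other cases we use the following criterion.

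**Lemma 8.** *Let $P$ be the time-one transition kernel under $\mathbb P$, and let $W:E\to[1,\infty)$ be measurable. Suppose that for each $\varepsilon>0$ there is $K_\varepsilon$ with $PW\le\varepsilon W+K_\varepsilon$. Suppose also that $\sup_{W(x)\le r}P(x,B_j)\to0$ for every $r$ and every sequence $B_j$ as above. Then (H₀) holds.*

*Proof.* We have $P^nW\le2^{-n}W+2K_{1/2}$. Invariance and Jensen's inequality give $\mu(W\wedge r)\le\mu(P^nW\wedge r)$. Letting $n\to\infty$ and then $r\to\infty$ gives $\mu(W)<\infty$.

By Cauchy–Schwarz, $P(1_{B_j}\sqrt W)\le\sqrt{P(\cdot,B_j)\,PW}$. On $\{W>K_\varepsilon/\varepsilon\}$ this is at most $\sqrt{2\varepsilon W}$. By the second assumption, the same bound holds on the complement for large $j$. Iterating,
$$\mathbb P(X_0,\dots,X_n\in B_j)\le(2\varepsilon)^{n/2}\mu(\sqrt W).\qquad∎$$

**(b)** We use the following results of Cuneo, Eckmann, Hairer and Rey-Bellet [4, Theorem 2.13, Section 3 and Theorem 5.1]. Under C1–C5, for any positive bath temperatures and frictions:

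- $H$ is nonnegative with compact sublevel sets. The process does not explode, is strong Feller, and has transition densities.
- From every starting point, its law converges in total variation to a unique invariant probability.
- For $W=e^{\beta H}$ with $0<\beta<1/\max T_v$, and a fixed $t_*>0$, the ratio $P_{t_*}W/W$ is bounded and tends to $0$ at infinity.

We first check that $\mathbb P$ and $\mathbb Q$ are equivalent on finite intervals. Replace $(\gamma_v,T_v)$ by $(\gamma_vT_v,1)$ at each bath, and mark the new system with primes. It is in thermal equilibrium: $\mu'\propto e^{-H}dp\,dq$, and $\mathbb P'$ is invariant under time reversal with $\vartheta$.

The two systems have the same noise, and their drifts differ by a locally bounded term in the noisy directions. Neither explodes. By Girsanov's theorem and localization, their laws from any common starting point are equivalent on finite intervals.

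If $\mu(A)=0$, there is $z$ with $P_n(z,A)=0$ for all $n$. Then $P_n'(z,A)=0$ for all $n$, and so $\mu'(A)=0$. The converse is proved in the same way. Thus $\mu$ is equivalent to $\mu'$, and hence to Lebesgue measure. It follows that $\mathbb P\sim\mathbb P'$ on $\mathcal F_{0,t}$. Reversing time gives $\mathbb Q\sim\mathbb P'$ there too.

Take $t_*$ as the unit of time. The second fact gives (M), and the third gives the drift inequality of Lemma 8. The continuous functions $P(\cdot,B_j)$ decrease to $P(\cdot,B)=0$. By Dini's theorem they do so uniformly on $\{W\le r\}$. So Lemma 8 applies.

**(c)** By the Cameron–Martin theorem, $P(x,\cdot)\sim\ell$ for all $x$. Hence $\mu\sim\ell$, and both $\mathbb P$ and $\mathbb Q$ are equivalent to $\ell^{\otimes(n+1)}$ on $\mathcal F_{0,n}$. Doob's theorem on equivalent transition probabilities gives (M).

For $W=e^{\|x\|}$, Fernique's theorem gives $PW\le K'W^\varrho$, which implies the drift inequality of Lemma 8. If $|\cdot|_\ell$ is the Cameron–Martin norm, Cauchy–Schwarz gives
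$$P(x,B_j)\le e^{|\Phi(x)|_\ell^2/2}\,\ell(B_j)^{1/2}.$$
This tends to zero uniformly on bounded sets, so Lemma 8 applies. ∎

## 4. Proof of Theorem 3

**Time reversal.** Stationarity gives $\nabla\cdot(\rho u)=0$. Also $L=L^s+u\cdot\nabla$, where $L^s=\rho^{-1}\nabla\cdot(\rho a\nabla)$. So on each ball, the Dirichlet semigroups of $L$ and of $L_{-1}=L^s-u\cdot\nabla$ are adjoint in $L^2(\mu)$. Letting the ball grow, the minimal semigroups $P_t$ and $\hat P_t$ on $\mathbb R^d$ are adjoint.

In particular, $\mu(\hat P_t1)=\mu(P_t1)=1$. So the $L_{-1}$-diffusion started from $\mu$ does not explode, and it has law $\mathbb Q$. Girsanov's theorem and localization now give the equivalence of $\mathbb P$ and $\mathbb Q$ on finite intervals, together with (1). Here $\sigma=0$.

The transition probabilities have positive densities, so (M) follows from Doob's theorem.

**Condition (H).** Let $\zeta_r$ be the exit time from $\{|x|<r\}$. By Itô's formula,
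$$T^{\lambda,r}_tf(x)=\mathbb E_x[e^{\lambda S_t}f(X_t);\,t<\zeta_r]$$
is the Dirichlet semigroup of $L_\lambda$ on that ball. Note that $L_{-1/2}=L^s-q/4$ is symmetric. By monotone convergence of quadratic forms, $T_tf(x)=\mathbb E_x[e^{-S_t/2}f(X_t)]$ is the self-adjoint semigroup associated with the closure of $(\mathcal E,C_c^\infty)$ in $L^2(\mu)$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $0$ for $|x|\le r+1$ and to $1$ for $|x|\ge r+2$. Applying the definition of $\kappa(r)$ to $\chi f$ gives, for large $r$,
$$\int f^2d\mu\le\frac{2\,\mathcal E(f)}{\kappa(r)}+K_r\int_{|x|\le r+2}f^2d\mu .$$
Together with Rellich's theorem and $\kappa(r)\to\infty$, this shows that the form domain embeds compactly in $L^2(\mu)$. So $T_1$ is compact.

If $\mu(B_j)\to0$, multiplication by $1_{B_j}$ tends strongly to zero, and hence $\|1_{B_j}T_1\|\to0$. Condition (H) follows from
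$$\mathbb E[e^{-S_n/2};\,X_0,\dots,X_n\in B_j]=\int(1_{B_j}T_1)^n1_{B_j}\,d\mu\le\|1_{B_j}T_1\|^n .$$

**Fixed starting points.** As in [6], we use the parabolic Harnack inequality. Applied to $T^{\lambda,r}_t1$, it gives
$$T_t^{\lambda,r}1(x)\le K\inf_{|y-x|\le1}T_{t+1}^{\lambda,r}1(y),$$
with $K$ independent of $t\ge1$ and $r>|x|+3$. Integrating in $y$ and letting $r\to\infty$ gives $\mathbb E_xe^{\lambda S_t}\le K'Z_{t+1}(\lambda)$. So the upper bounds of Section 2.6 hold under $\mathbb P_x$.

As $R\to\infty$, the measures $\mathbb P_x(X_1\in\cdot\,,|S_1|\le R)$ increase to $P_1(x,\cdot)\sim\mu$. One of them therefore dominates a positive multiple of $\mu$ on some $C\subset C_1$ of positive measure. The Markov property and (8) then give the LDP lower bound under $\mathbb P_x$, and hence also (10).

**Eigenvalues.** The principal Dirichlet eigenvalues $\Lambda_r$ of $L_\lambda$ increase to a limit $\Lambda_\infty\le\infty$. Take a bounded $C\subset C_1$ of positive measure. For large $r$,
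$$Z_n^C(\lambda)\ge\int_CT_n^{\lambda,r}1_C\,d\mu,$$
and the right side has growth rate $\Lambda_r$ by the Krein–Rutman theorem. So $\Lambda(\lambda)\ge\Lambda_\infty$.

Suppose $\Lambda_\infty<\infty$, and normalize the positive eigenfunctions by $\phi_r(0)=1$. By the elliptic Harnack inequality, they are bounded above and away from zero on $C$, uniformly in large $r$. The identity $T_n^{\lambda,r}\phi_r=e^{n\Lambda_r}\phi_r$ then gives $T_n^{\lambda,r}1_C\le Ke^{n\Lambda_\infty}$ on $C$. Letting $r\to\infty$ gives $\Lambda(\lambda)\le\Lambda_\infty$.

**Sufficient conditions.** The case $q\to\infty$ is immediate. For the Lyapunov condition, put $\varphi=\log W$ and $|\xi|_a^2=\xi\cdot a\xi$. For $f\in C_c^\infty$, integrate by parts and complete the square:
$$\int-\frac{LW}W f^2d\mu=\int\big[(2fa\nabla f-f^2u)\cdot\nabla\varphi-f^2|\nabla\varphi|_a^2\big]d\mu\le\int\big|\nabla f-\tfrac12fa^{-1}u\big|_a^2\,d\mu=\mathcal E(f).$$
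The last equality uses $\int fu\cdot\nabla f\,d\mu=0$. Thus $\kappa(r)\ge\inf_{|x|>r}(-LW/W)\to\infty$. ∎

## 5. Proof of Theorem 4

**Construction.** In this section $K=10^5$ and $\mathbf e=(1,-1)$. Let $v$ be smooth, with $|v'|\le1$ and $v(s)=|s|$ for $|s|\ge1$. Put $V(x)=v(x_1)+v(x_2)$ and $\mu\propto e^{-V}dx$.

Take $\chi\in C_c^\infty((1,5)^2)$ with $0\le\chi\le1$ and $\chi=1$ on $[2,4]^2$. Put
$$R_n=(1+K\|\nabla\chi\|_\infty)\,5^nn!,\qquad\psi(x)=K\sum_{n\ge1}\chi(x/R_n).$$
The summands have disjoint supports, so $0\le\psi\le K$ and $|\nabla\psi|\le1$. With $\nabla^\perp=(-\partial_2,\partial_1)$, define
$$u=e^V\nabla^\perp(e^{-V}\psi)=\nabla^\perp\psi+\psi\,\mathbf e,\qquad b=-\nabla V+u.$$
Then $b$, its derivatives and $q=|u|^2$ are bounded.

We have $\nabla\cdot(e^{-V}u)=0$, and both drifts $-\nabla V\pm u$ are bounded. The adjointness argument of Section 4 therefore shows that $\mu$ is invariant. The measure $\mu$ is a bounded perturbation of a product of two-sided exponential laws, so it satisfies a Poincaré inequality. Since $u\cdot\nabla$ is antisymmetric, the semigroup converges exponentially fast in $L^2(\mu)$. By (1),
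$$S_t=\sqrt2\int_0^tu(X_s)\cdot dB_s+\int_0^t|u(X_s)|^2ds.$$

**A lower bound along $t_n=R_n/(10K)$.** The square $[2.5R_n,3.5R_n]^2$ has $\mu$-measure at least a constant times $e^{-7R_n}=e^{-70Kt_n}$. On the larger square $[2R_n,4R_n]^2$ we have $u=K\mathbf e$, and the drift moves each coordinate by at most $R_n/5$ in time $t_n$.

So, starting in the smaller square, the process stays in the larger one up to time $t_n$ with probability tending to $1$. In that case $S_{t_n}=2K^2t_n+\sqrt2K\,\mathbf e\cdot B_{t_n}$. Therefore
$$\limsup_{t\to\infty}t^{-1}\log\mathbb P\big(S_t/t\in[1.9K^2,2.1K^2]\big)\ge-70K.\tag{15}$$

**An upper bound along $s_n=\sqrt{R_nR_{n+1}}$.** Using the equation for $X$, write
$$S_t=\tfrac K2\,\mathbf e\cdot(X_t-X_0)+Y_t+\int_0^tg(X_s)\,ds,$$
where
$$Y_t=\sqrt2\int_0^t\big(u(X_s)-\tfrac K2\mathbf e\big)\cdot dB_s,\qquad g=|u|^2-\tfrac K2\,\mathbf e\cdot u+\tfrac K2\,\mathbf e\cdot\nabla V .$$
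Since $|u-\psi\mathbf e|\le1$, we have
$$g\le2\psi^2-K\psi+6K\le1.1K^2,\qquad\big|u-\tfrac K2\mathbf e\big|\le K.$$
Thus $\langle Y\rangle_t\le2K^2t$, and the exponential martingale inequality gives $\mathbb P(Y_t\ge0.2K^2t)\le e^{-K^2t/100}$. Consequently,
$$\mathbb P(S_t>1.8K^2t)\le e^{-K^2t/100}+\mathbb P(|X_t-X_0|>0.7Kt).\tag{16}$$

Now take $t=s_n$, so that $R_n=o(t)$ and $t=o(R_{n+1})$. Consider the event
$$\mathcal G=\Big\{|X_0|\le R_{n+1}/2,\ \ \sup_{s\le t}|B_s|\le Kt/10\Big\}.$$
On the annulus $8R_n\le|x|\le R_{n+1}$ we have $u=0$ and $|b|\le\sqrt2$. So on $\mathcal G$, the displacement during any subinterval of $[0,t]$ spent in this annulus is at most
$$\sqrt2\,t+2\sqrt2\,Kt/10\le0.3Kt.$$
For large $n$, the path therefore cannot reach $|x|=R_{n+1}$. Split it at its first and last visits to the disc $|x|\le8R_n$, if there are any. This gives
$$|X_t-X_0|\le0.6Kt+16R_n<0.7Kt\qquad\text{on }\mathcal G.$$

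Moreover,
$$\mathbb P(\mathcal G^c)\le\mu(|x|>R_{n+1}/2)+4e^{-K^2t/400}.$$
The first term is $O(e^{-R_{n+1}/4})$, which is superexponentially small in $t$. With (16), we get
$$\liminf_{t\to\infty}t^{-1}\log\mathbb P(S_t/t>1.8K^2)\le-K^2/400=-250K.\tag{17}$$

The closed set in (15) is contained in the open set in (17). Any LDP would therefore force the left side of (15) to be at most the left side of (17). This is impossible, since $-70K>-250K$. ∎
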